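\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\mathbin{\sharp}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Dissolving knot surgery $4$-manifolds by an explicit isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Park and Yun proved that knot surgery in a double node neighborhood is undone by a connected sum with $\CP$. We give a short proof which uses no Kirby diagrams and needs only one of the two nodes. Its main step is a formula for an isotopy in $S^3\times S^1$ which unknots the torus $K\times S^1$ once a disk has been removed from it.
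\end{abstract}

\maketitle

\section{Introduction}

The knot surgery of R.~Fintushel and R.~Stern~\cite{FS} is a basic source of exotic smooth $4$-manifolds. It starts from a torus $T$ with a neighborhood $\nu T=S^1\times S^1\times D^2$ in a smooth $4$-manifold $X$, and a knot $K\subset S^3$ with exterior $E(K)$. Write $\alpha,\beta,\mu$ for the three coordinate circles of $\partial\nu T$, in this order. The \emph{knot surgery $4$-manifold} is
\[
X_K=(X-\Int\nu T)\cup_\phi\big(E(K)\times S^1\big),
\]
where $\phi$ takes the meridian of $K$ to $\alpha$ and the $0$-framed longitude to $\mu$. Usually one also sends the $S^1$ factor to $\beta$. Neither that choice nor the orientations of these circles will matter here.

By a theorem of C.~T.~C.~Wall~\cite{Wall}, homeomorphic closed simply connected smooth $4$-manifolds become diffeomorphic after enough connected sums with $S^2\times S^2$. For knot surgery, results showing that one $S^2$-bundle over $S^2$ suffices were obtained by S.~Akbulut~\cite{A1}, D.~Auckly~\cite{Auckly} and R.~\.{I}.~Baykur~\cite{Baykur}. H.~Choi, J.~Park and K.-H.~Yun~\cite{CPY} found that a single $\CP$ is often enough.

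To state their theorem, recall that a \emph{fishtail neighborhood} of $T$ is the union of $\nu T$ and a $2$-handle attached along $\alpha$ with framing $-1$, measured against the product framing. A \emph{double node neighborhood} has two such handles, on parallel copies of $\alpha$. Thus the meridian of $K$ is glued to the vanishing cycle, as in \cite[Figure~4]{CPY}; see Remark~\ref{Rem-gluing}.

\begin{thm}\label{Thm-1}
Let $X$ be a smooth $4$-manifold in which a torus $T$ has a double node neighborhood, or just a fishtail neighborhood, $N$. For every knot $K\subset S^3$, knot surgery along $T$ satisfies
\[
X_K\cs\CP\cong X\cs\CP .
\]
If the sums are formed inside $N$, the diffeomorphism can be taken to be the identity outside $N$.
\end{thm}

Here $X$ need not be closed or simply connected. The double node case is \cite[Theorem~1.1]{CPY}. It is proved there by drawing a Kirby diagram of $E(K)\times S^1$, realizing a crossing change by handle slides while tracking the longitude, and inducting on the unknotting number. The fishtail case was suggested by Akbulut, with an outline in handle calculus \cite[Remark~1.2]{CPY}.

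The purpose of this article is to give a simpler proof. The summand $\CP$ changes the framing of the $2$-handle from $-1$ to $0$. The union of $E(K)\times S^1$ and this $0$-framed handle is the exterior in $S^3\times S^1$ of a \emph{punctured} copy of the torus $K\times S^1$. The punctured torus, with its framing, is unknotted by the explicit isotopy~\eqref{Eq-isotopy}, which changes all the necessary crossings at once. The isotopy extension theorem then finishes the proof. No handle decomposition of $E(K)\times S^1$ is needed.

A simply connected $4$-manifold is called \emph{almost completely decomposable} if its sum with $\CP$ is a connected sum of copies of $\CP$ and $\CPb$. B.~Moishezon~\cite{Moishezon} proved this for the elliptic surfaces $E(n)$. As in \cite{CPY}, one deduces the same for their knot surgeries along a regular fiber.

\begin{cor}[\cite{CPY}]\label{Cor-1}
For every $n\geq1$ and every knot $K$,
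\[
E(n)_K\cs\CP\cong 2n\,\CP\cs(10n-1)\,\CPb .
\]
\end{cor}

\begin{rem}
Several ingredients come from earlier work. The use of $\CP$ to produce a $0$-framed handle is part of Akbulut's suggestion in \cite[Remark~1.2]{CPY}. The statement that such a handle makes knot surgery trivial, Proposition~\ref{Prop-1} below, is also his \cite[Section~1]{A2}; his argument rests on the handle diagrams of \cite{A1}. M.~Tange~\cite{Tange} proved a related result for two opposite vanishing cycles.

Closest in spirit is Baykur's proof of Corollary~\ref{Cor-1} in \cite{Baykur}. He regards $X_K$ as a fiber sum with $S^3\times S^1$ along $K\times S^1$, and uses the classical fact that circles unknot in dimension four. His argument goes through the $5$-dimensional cobordisms of Mandelbaum and Moishezon. It assumes that $X$ and $X-T$ are simply connected and, for the sum with $\CP$, uses an exceptional sphere meeting $T$, so it does not give Theorem~\ref{Thm-1}. The contribution here is the direct proof of Proposition~\ref{Prop-1} by an isotopy of the punctured torus. None of the results mentioned in this remark is assumed.
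\end{rem}

\section{A description of knot surgery \texorpdfstring{$4$}{4}-manifolds}
\label{Section-2}

We first write the gluing in coordinates and then construct the isotopy. Throughout, $S^1=\R/2\pi\Z$, the unit disk $D^2$ has coordinates $(x,y)$, and $\Sigma=S^1\times S^1$ has coordinates $(s,t)$. Corners are rounded as usual.

\subsection{\texorpdfstring{$E(K)\times S^1$}{E(K) x S1} as a torus exterior}
\label{Sub-coordinates}

Let $j\colon S^1\times D^2\to S^3$ be any $0$-framed tubular neighborhood of $K$. Then $E(K)\times S^1$ is the exterior of the \emph{associated embedding}
\[
g\colon\Sigma\times D^2\to S^3\times S^1,\qquad
g(s,t,x,y)=\big(j(s,x,y),\,t\big).
\]
As usual, we take the diffeomorphism of $3$-tori $\phi\circ g\colon\Sigma\times\partial D^2\to\partial\nu T$ to be linear, which can be arranged by an isotopy of $\phi$. We use it to identify $\partial\nu T$ with $\Sigma\times\partial D^2$. With $Y=X-\Int\nu T$, we get
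\begin{equation}\label{Eq-surgery}
X_K=Y\cup_g\big(S^3\times S^1-\Int g(\Sigma\times D^2)\big).
\end{equation}
In these coordinates $\mu$ is an $s$-circle, $\alpha$ is a circle $\{q\}\times\partial D^2$, and the product framing of $\alpha$ is given by the nearby circles $\{q'\}\times\partial D^2$.

If we keep this identification but replace $j$ by a $0$-framed tubular neighborhood of an unknot $U$, then \eqref{Eq-surgery} gives back $X$. Indeed, $E(U)$ is a solid torus in which the longitude bounds a disk, so the gluing map extends to a diffeomorphism $E(U)\times S^1\to\nu T$.

\subsection{Unknotting the punctured torus}

We use the isotopy extension theorem in the following form \cite[Chapter~8, \S1]{Hirsch}. Let $g_\tau\colon V\to M$, $0\le\tau\le1$, be a smooth family of embeddings between boundaryless manifolds of the same dimension, and let $C\subset V$ be compact. Then there is a diffeomorphism $f$ of $M$ with $f\circ g_0=g_1$ near $C$.

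\begin{lem}\label{Lem-1}
After an isotopy of $K$, there are $0$-framed tubular neighborhoods $j_0$ of $K$ and $j_1$ of an unknot, a closed disk $Q\subset\Sigma$, and a diffeomorphism $f$ of $S^3\times S^1$, such that the associated embeddings satisfy
\[
f\circ g_0=g_1\quad\text{on }P\times D^2,\qquad\text{where }P=\Sigma-\Int Q .
\]
\end{lem}

\begin{proof}
Take a diagram of $K$ and mark a set of crossings whose switching gives an unknot. Next to every crossing insert a curl of the opposite sign, and mark the curl if the crossing is marked. The new diagram of $K$ has writhe $0$. Switching its marked crossings gives a diagram of an unknot, also of writhe $0$.

Let $c\colon S^1\to\R^2$ be the immersed curve underlying both diagrams, and let $n$ be a unit normal field along it. Choose pairwise disjoint short arcs $I_k^+,I_k^-\subset S^1$ parametrizing the upper and lower strands of $K$ at the $k$-th crossing. We parametrize $c$ so that all these arcs lie in $[1,2\pi-1]$. For small $\varepsilon>0$, the ribbon
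\[
r(s,x)=c(s)+\varepsilon x\,n(s),\qquad |x|\le1,
\]
is an immersion, and two distinct points have the same image only if, for some $k$, one has $s\in I_k^+$ and the other has $s\in I_k^-$. Choose smooth functions $a,b\colon S^1\to\R$ with
\[
(a,b)=
\begin{cases}
(0,0)&\text{on every }I_k^-,\\
(3,0)&\text{on }I_k^+\text{ if the $k$-th crossing is unmarked},\\
(0,3)&\text{on }I_k^+\text{ if the $k$-th crossing is marked},
\end{cases}
\]
and define $j_0,j_1\colon S^1\times D^2\to\R^3\subset S^3$ by
\begin{align*}
j_0(s,x,y)&=\big(r(s,x),\ y+a(s)+b(s)\big),\\
j_1(s,x,y)&=\big(r(s,x),\ y+a(s)-b(s)\big).
\end{align*}
These are tubular neighborhoods of the knots given by our two diagrams, with the blackboard framings. They are $0$-framed because both writhes vanish.

Identify $\R^3\times S^1$ with $\R^2\times(\C/2\pi i\Z)$, taking the height in $\R^3$ as the real part and $t$ as the imaginary part. The associated embeddings $g_0$ and $g_1$ are then joined by the family
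\begin{equation}\label{Eq-isotopy}
g_\tau(s,t,x,y)=\big(r(s,x),\ y+it+a(s)+e^{i\pi\tau}b(s)\big),
\qquad 0\le\tau\le1 .
\end{equation}
Each $g_\tau$ is a local diffeomorphism: in the variables $(s,x)$ and $(y,t)$, its derivative is block triangular, with diagonal blocks $dr$ and the identity.

Let $Q\subset\Sigma$ be a smooth closed disk whose interior contains the square $[1,2\pi-1]^2$. We claim that each $g_\tau$ is injective on $P\times D^2$. Suppose that $(s,t,x,y)$ and $(s',t',x',y')$ lie in $P\times D^2$ and have the same image. If $(s,x)=(s',x')$, the last coordinate in \eqref{Eq-isotopy} shows that the points are equal. Otherwise we may assume that $s\in I_k^+$ and $s'\in I_k^-$. By the choice of $Q$, we can represent $t$ and $t'$ by numbers in $[-1,1]$. The last coordinates then differ by
\[
w=(y-y')+i(t-t')+3\zeta,\qquad\zeta\in\{1,e^{i\pi\tau}\}.
\]
Since
\[
0<3-2\sqrt2\le|w|\le3+2\sqrt2<2\pi,
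\]
we have $w\notin2\pi i\Z$. This contradiction proves the claim.

By compactness, \eqref{Eq-isotopy} defines a family of embeddings of a fixed open neighborhood of $P\times D^2$ in $\Sigma\times\R^2$ into $S^3\times S^1$. Isotopy extension gives $f$.
\end{proof}

\section{Proof of Theorem~\ref{Thm-1}}\label{Section-3}

Let $\Delta\subset Y$ be a smooth properly embedded disk with boundary $\alpha$. Its \emph{framing} is its self-intersection number relative to the product framing of $\alpha$. Equivalently, it is the framing with which a neighborhood of $\Delta$ is attached to $\nu T$ as a $2$-handle.

\begin{prop}\label{Prop-1}
If $\alpha$ bounds a disk $\Delta\subset Y$ of framing $0$, then $X_K\cong X$, by a diffeomorphism which is the identity outside any given neighborhood of $\nu T\cup\Delta$.
\end{prop}

\begin{proof}
Take $g_0,g_1,Q,P$ and $f$ from Lemma~\ref{Lem-1}, and use $g_0$ to identify $\partial\nu T$ with $\Sigma\times\partial D^2$ as in Section~\ref{Sub-coordinates}. For $m=0,1$, let $X_m$ be the manifold \eqref{Eq-surgery} with $g=g_m$. Thus $X_0=X_K$ and $X_1=X$.

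The attaching region of a thin $2$-handle around $\Delta$ and the solid torus $Q\times\partial D^2$ are tubular neighborhoods of parallel copies of $\alpha$, both with the product framing. So, after an isotopy supported in a collar of $\partial\nu T$, the handle is a copy $H\subset Y$ of $Q\times D^2$ which is attached along $Q\times\partial D^2\subset\Sigma\times\partial D^2$ by the identity.

Now transfer $H$ from the first piece of \eqref{Eq-surgery} to the second. It is glued to the second piece by $g_m|_{Q\times\partial D^2}$, so it exactly refills $g_m(Q\times D^2)$. Therefore
\[
X_m=\overline{Y-H}\ \cup_{g_m}\big(S^3\times S^1-\Int g_m(P\times D^2)\big).
\]
The gluing is along
\[
(P\times\partial D^2)\cup(\partial Q\times D^2)=\partial(P\times D^2),
\]
whose inclusion in $\overline{Y-H}$ does not depend on $m$. Since $f\circ g_0=g_1$ on $P\times D^2$, the identity on the first piece and $f$ on the second give a diffeomorphism $X_0\to X_1$.
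\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-1}]
Shrink $\nu T$ radially so that it lies in the interior of $N$. The core of a $2$-handle of $N$, extended by a radial annulus, is a disk of framing $-1$ in $Y$ with boundary $\alpha$. Form the sum with $\CP$ at an interior point of $N$ away from $\nu T$ and this disk. Inside $N\cs\CP$, and away from $\nu T$, tube the disk to a projective line in the new summand. The line is an embedded sphere of square $+1$ disjoint from the disk, so the result is an embedded disk of framing $-1+1=0$. Proposition~\ref{Prop-1}, applied to $X\cs\CP$, gives
\[
X_K\cs\CP=(X\cs\CP)_K\cong X\cs\CP ,
\]
by a diffeomorphism which is the identity outside $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-1}]
The surface $E(n)$ has an elliptic fibration with only nodal singular fibers and with monodromy group $SL(2,\Z)$; see \cite[Chapter~8]{GS}. Hence every essential simple closed curve on a regular fiber is a vanishing cycle. Whichever one is glued to the meridian of $K$, it is the attaching circle for a fishtail neighborhood of the fiber. Theorem~\ref{Thm-1} gives $E(n)_K\cs\CP\cong E(n)\cs\CP$, and Moishezon's theorem~\cite{Moishezon} states that the latter is $2n\,\CP\cs(10n-1)\,\CPb$.
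\end{proof}

\section{Examples}

We illustrate the isotopy on the simplest knot, and then vary the framing of the handle.

\medskip
\noindent\textbf{The trefoil case:}
The usual diagram of the right-handed trefoil $K$ has three positive crossings, and switching any one of them unknots it. The proof of Lemma~\ref{Lem-1} adds three negative curls and marks one crossing together with its curl. During \eqref{Eq-isotopy}, the two marked upper strands travel along the half circle $3e^{i\pi\tau}$ from height $3$ to height $-3$, passing around the lower strands in the $t$-direction. The other four crossings stay fixed. For $X=E(1)$, this motion gives the diffeomorphism $E(1)_K\cs\CP\cong E(1)\cs\CP$.

\medskip
\noindent\textbf{Other framings:}
If $\alpha$ bounds a disk of framing $-4$ in $Y$, we can tube it to a smooth conic, which is a sphere of square $4$. Again $X_K\cs\CP\cong X\cs\CP$. If the disk has framing $+1$ or $+4$, the same argument gives $X_K\cs\CPb\cong X\cs\CPb$.

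\begin{rem}\label{Rem-gluing}
The convention that the meridian of $K$ is glued to the vanishing cycle cannot be dropped from Theorem~\ref{Thm-1}. Let $X$ be the double node neighborhood itself, so that $\pi_1(X)=\Z$. If we glued the $S^1$ factor to $\alpha$ and the meridian to $\beta$, the $2$-handles would kill the $S^1$ factor, and the resulting manifold would have fundamental group $\pi_1(E(K))$. For the trefoil this group is nonabelian, and a sum with $\CP$ does not change it.
\end{rem}

\end{document}
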